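# 3d mirror symmetry for toric varieties and Langlands duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gammage–Hilburn–Mazel-Gee identified perverse schobers on $\mathbb C^n$ with coherent sheaves of categories on $\mathbb A^n/\mathbb G_m^n$. We determine what becomes of this equivalence when schobers are glued along open subsets. For every smooth toric variety, we show that perverse schobers are equivalent to coherent sheaves of categories on a singular stack, the Stanley–Reisner scheme of the fan modulo the dual torus. For the basic affine space of $SL_2$ with its Bruhat stratification, we show that the mirror is the nonabelian stack $\check B\backslash PGL_2/\check B$. We extend this Langlands duality to every Schubert variety with normal crossing Bruhat stratification, in every simply connected semisimple group. In particular, spherical adjunctions whose twist is identified with $[2]$ are the same as coherent sheaves of categories on $\mathbb P^1/\mathbb G_a$.

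## 1. Introduction

This paper extends the 3d mirror symmetry equivalence of [GHM] from vector spaces to varieties glued from several charts. It has two parts. Sections 2 to 4 treat smooth toric varieties. Sections 5 and 6 treat Schubert varieties, whose mirrors come from the Langlands dual group. The Appendix contains the graded algebra used in both parts.

3d mirror symmetry predicts equivalences between 2-categories of perverse schobers (the A-side) and of coherent sheaves of categories (the B-side). Beyond pure gauge theory [Tel], the basic case is
$$2\mathrm{Perv}(\mathbb C,0)\simeq 2\mathrm{Coh}(\mathbb A^1/\mathbb G_m).$$
The other cases known to us are derived from it by taking tensor powers and torus invariants [GHM], and subquotients [GH]. Garg–Li–Okitani [GLO] studied its functoriality, matching root stacks with pushforward along $z\mapsto z^n$. In all of these works, both sides are defined from a vector space with a torus action.

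Perverse schobers, however, are meant to be local objects [KS], and on Riemann surfaces they are defined by gluing [Don, Chr]. This raises two questions. Does the 2-category obtained by gluing have a mirror? And can the nonabelian groups of symplectic duality be seen in it? To our knowledge both were open even for $\mathbb P^1$.

The difficulty is that gluing 2-categories of modules amounts to forming an amalgamated free product of monoidal categories. There is no formal reason for such a product to come from algebraic geometry. We show that it does in the following two situations.

### 1.1. Toric varieties

Let $X_\Sigma$ be a smooth toric variety with torus $F$, stratified by orbits. Each affine chart is a product of copies of $\mathbb C$ and $\mathbb C^\times$, so it has a 2-category of schobers by [GHM]. Let $2\mathrm{Perv}(X_\Sigma)$ be their limit under restriction.

Let $V_\Sigma\subset\mathbb A^{\Sigma(1)}$ be the union of the coordinate subspaces indexed by the cones of $\Sigma$. The primitive ray generators are characters of the dual torus $\check F$, so $\check F$ acts on $V_\Sigma$.

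**Theorem 1.1.1** (Theorem 4.3.1). *For every smooth toric variety there is an equivalence of 2-categories*
$$2\mathrm{Perv}(X_\Sigma)\simeq 2\mathrm{Coh}(V_\Sigma/\check F).$$

No projectivity or completeness is assumed, and the theorem also holds for toric stacks. Open covers on the A-side correspond to closed covers on the B-side. The main step is therefore a descent theorem for $2\mathrm{Coh}$ along closed covers (Theorem 4.2.1).

### 1.2. Langlands duality

Let $G$ be a simply connected semisimple complex group with Borel subgroup $B=TN$. Let $\check G$ be its Langlands dual, with opposite Borel subgroups $\check B,\check B^-$.

Call a Weyl group element $w$ *Boolean* if it is a product of distinct simple reflections. These are exactly the $w$ for which the Bruhat stratification of $\overline{BwB}/N$ is a normal crossing stratification, so that schobers can be defined by gluing. Let $\check G_w=\bigcup_{v\le w}\check B^-v\check B$, an open subset of $\check G$.

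**Theorem 1.2.1** (Theorems 5.1.2 and 6.3.1). *For every Boolean $w$ there is an equivalence of 2-categories*
$$2\mathrm{Perv}(\overline{BwB}/N)\simeq 2\mathrm{Coh}(\check B^-\backslash\check G_w/\check B).$$
*It matches monodromy along $T\times T$ with tensoring by characters of $\check T\times\check T$. In particular,*
$$2\mathrm{Perv}(SL_2/N)\simeq 2\mathrm{Coh}(\check B\backslash PGL_2/\check B).$$

The left side is defined using only spherical adjunctions and local systems on tori. Yet the stack on the right maps to $B\check G$, so $\mathrm{Rep}(\check G)$ acts on every such schober.

The theorem is a 2-categorical counterpart of the Koszul duality between monodromic sheaves on $G/N$ and equivariant sheaves on the dual flag variety [BGS, BY, EE]. A related de Rham duality is conjectured in [BN]. We expect the theorem to hold for all $w$, but we do not prove this. Even the statement would need a definition of schobers beyond normal crossings; see [Oki] for work in that direction.

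### 1.3. Comparison with hypertoric 2-categories $\mathcal O$

Gammage–Hilburn [GH] define the A-side of a hypertoric variety as a subquotient of equivariant schobers on $\mathbb C^n$. They point out that it depends on the ambient stack. For $T^*\mathbb P^1$, an object is a spherical adjunction $\Phi\rightleftarrows\Psi$ with an identification $T_\Psi\simeq[2]$ of the twist on $\Psi$, together with a second monad on $\Phi$ having the same twist as the first. The mirror is $2\mathrm{Coh}(\mathbb P^1)$.

A schober on $\mathbb P^1$ in the sense of gluing has no second monad, and its mirror is different.

**Corollary 1.3.1** (Corollary 5.3.1). *Spherical adjunctions equipped with an isomorphism $T_\Psi\simeq[2]$ form a 2-category equivalent to $2\mathrm{Coh}(\mathbb P^1/\mathbb G_a)$.*

When negative Hochschild cohomology vanishes, a single class in $HH^1$ decides whether such an adjunction comes from $2\mathrm{Coh}(\mathbb P^1)$ (Proposition 5.3.2).

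### 1.4. Method

Both theorems are proved in the same way. A localization argument reduces them to the closed point of the B-side. There the claim is that a certain graded $\mathbb E_2$-algebra is a colimit. We test this with a bar construction, in the spirit of Lurie's $\mathbb E_2$ Koszul duality [DAGX].

For toric varieties, the test becomes the gluing of coherent sheaves along closed subschemes. For $SL_2$, it becomes the statement that a certain pushout of categories is an affine blowup. This blowup is the source of the unipotent radical of $\check B$.

### 1.5. Conventions

Categories are $\infty$-categories, and functors and fiber products are derived. A-side spaces are complex. Coefficients and B-side stacks are over a field $k$ of characteristic zero. All B-side stacks are quotients of quasiprojective (derived) schemes by affine algebraic groups.

Let $\mathrm{St}$ be the category of small idempotent-complete stable $k$-linear categories. A *2-category* is a presentable category tensored over $\mathrm{St}$, and our equivalences and tensor products of 2-categories are $\mathrm{St}$-linear. For a monoidal category $\mathcal E$ we have $\mathcal E\text{-Mod}\otimes\mathfrak C=\mathcal E\text{-Mod}(\mathfrak C)$, which commutes with limits in $\mathfrak C$.

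We write $2\mathrm{Perf}(Y)=\mathrm{Perf}(Y)\text{-Mod}$, and $\otimes_Y$, $\mathrm{Fun}_Y$ for its tensor product and internal Hom. We use the following standard facts.

- **(F1)** $\mathrm{Perf}(U)\otimes_Y\mathrm{Perf}(V)\simeq\mathrm{Perf}(U\times_YV)$ [BFN].
- **(F2)** $\mathrm{Fun}_Y(\mathrm{Perf}\,U,\mathrm{Coh}\,V)\simeq\mathrm{Coh}(U\times_YV)$ when $U\to Y$ is finite [BNP1].
- **(F3)** $\mathrm{Coh}(U)\otimes\mathrm{Coh}(V)\simeq\mathrm{Coh}(U\times V)$, and $\mathrm{Coh}(U)\otimes_Y\mathrm{Perf}(Y')\simeq\mathrm{Coh}(U\times_YY')$ when $Y'\to Y$ is smooth.

We need (F3) only when $U$ and $V$ have smooth reduced substacks. In that case full faithfulness is flat base change, and generation follows from (F1) applied to the reduced substacks.

## 2. Sheaves of categories and schobers

### 2.1. B-side: coherent sheaves of categories

Let $Y$ be a stack with a finite set of smooth closed substacks $Z_a$, which we call *probes* as in [GLO]. We do not assume that $Y$ is smooth. Put $Z=\bigsqcup Z_a$ and
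$$\mathcal A(Y)=\mathrm{Fun}_Y(\mathrm{Perf}\,Z,\mathrm{Perf}\,Z)\simeq\mathrm{Coh}(Z\times_YZ).$$

**Definition 2.1.1.** $2\mathrm{Coh}(Y)=\mathcal A(Y)\text{-Mod}$.

For smooth $Y$ this is Arinkin's definition, used in [GHM, GH, GLO]. When $Y$ has finitely many points, the probes will be their closures.

Let $\mathcal P(Y)\subset2\mathrm{Perf}(Y)$ be the full enriched subcategory on the objects $\mathrm{Perf}(Z_a)$. An object $\mathcal S$ of $2\mathrm{Coh}(Y)$ is the same as an enriched functor $\mathcal P(Y)\to\mathrm{St}$. Its *values* $\mathcal S_a$ are $\mathrm{Perf}(Y)$-modules. Limits, colimits, and tensors and cotensors over $2\mathrm{Perf}(Y)$ are all computed on values.

We use two kinds of *restriction functor*.

**(a)** Let $Y'\subset Y$ be a closed substack whose probes are among those of $Y$. Restriction of scalars gives $\mathcal P(Y')\to\mathcal P(Y)$, and precomposition gives $2\mathrm{Coh}(Y)\to2\mathrm{Coh}(Y')$.

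**(b)** Let $Y'\to Y$ be smooth, with the probes of $Y'$ pulled back from $Y$. Extension of scalars gives $\mathcal P(Y)\to\mathcal P(Y')$, and precomposition gives $2\mathrm{Coh}(Y')\to2\mathrm{Coh}(Y)$. By (F3),
$$\mathcal A(Y')\simeq\mathcal A(Y)\otimes_Y\mathrm{Perf}(Y'),\qquad 2\mathrm{Coh}(Y')\simeq\mathrm{Perf}(Y')\text{-Mod}\big(2\mathrm{Coh}(Y)\big).\tag{1}$$

### 2.2. A-side: gluing spherical adjunctions

Let $\mathrm{Sph}=2\mathrm{Perv}(\mathbb C,0)$ be the 2-category of spherical adjunctions $f\colon\Phi\rightleftarrows\Psi\colon f^R$ in $\mathrm{St}$. Let $i\colon B\mathbb G_m\to\mathbb A^1/\mathbb G_m$ be the origin.

**Theorem 2.2.1** ([GHM, Theorem B]). *Evaluation on the adjunction $i^*\dashv i_*$ is an equivalence $2\mathrm{Coh}(\mathbb A^1/\mathbb G_m)\simeq\mathrm{Sph}$.*

A local system of categories on $\mathbb C^\times$ is a category with an autoequivalence. Thus $2\mathrm{Loc}(\mathbb C^\times)\simeq2\mathrm{Perf}(B\mathbb G_m)$, with the monodromy given by the standard character. Restriction of a schober to $\mathbb C^\times$ is the functor
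$$\mathrm{Sph}\to2\mathrm{Loc}(\mathbb C^\times),\qquad(\Phi\rightleftarrows\Psi)\mapsto(\Psi,T_\Psi^{-1}[2]),\qquad T_\Psi=\mathrm{cofib}(ff^R\to\mathrm{id}).$$
The inverse and the shift are normalizations. For $f=i^*$, the functor $T_\Psi^{-1}[2]$ is tensoring with the normal line. So this restriction corresponds to the functor (a) for $B\mathbb G_m\subset\mathbb A^1/\mathbb G_m$.

Let $\mathbb T=\mathbb G_m^n$. For $I\subset[n]$ put $U_I=\mathbb C^I\times(\mathbb C^\times)^{[n]\setminus I}$ and
$$2\mathrm{Perv}(U_I)=\mathrm{Sph}^{\otimes I}\otimes2\mathrm{Loc}(\mathbb C^\times)^{\otimes[n]\setminus I}.$$
Put $Z_I=\mathbb A^I/\mathbb T\subset\mathbb A^n/\mathbb T$, with probes $Z_J$ for $J\subset I$. Taking tensor products and using (F3) gives
$$2\mathrm{Perv}(U_I)\simeq2\mathrm{Coh}(Z_I),\tag{2}$$
as diagrams in $I$ under restriction.

**Definition 2.2.2.** Let $K$ be a simplicial complex on $[n]$. It contains $\emptyset$ but need not contain every singleton. Put $U_K=\bigcup_{I\in K}U_I$ and
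$$2\mathrm{Perv}(U_K)=\lim_{I\in K^{\mathrm{op}}}2\mathrm{Perv}(U_I).$$

Since $U_I\cap U_J=U_{I\cap J}$, this is the value on $U_K$ of any sheaf of 2-categories extending the local models.

Monodromy along the orbits of $(\mathbb C^\times)^n$ makes the diagram (2) linear over $\mathrm{Perf}(B\mathbb T)$. Let $H\subset(\mathbb C^\times)^n$ be a subtorus with quotient $F$, so that $\check F\subset\mathbb T$. As in [GHM], an $H$-equivariant structure is a trivialization of the monodromy along $H$:
$$2\mathrm{Perv}(U_K/H)=\mathrm{Perf}(B\check F)\text{-Mod}\big(2\mathrm{Perv}(U_K)\big)=\lim_I2\mathrm{Perv}(U_I/H).$$

Every smooth toric variety has the form $U_K/H$ [Cox]. To see this, list its primitive ray generators and add vectors until the list generates the cocharacter lattice. Then let $K$ record the sets of rays that span cones. The quotients $U_I/H$ are the affine toric charts.

## 3. Reduction to the closed point

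In this section all stacks lie over $\mathbb A^n/\mathbb T$, with coordinates $x_1,\dots,x_n$. Tensor products are over $\mathrm{Perf}(\mathbb A^n/\mathbb T)$, and a subscript $0$ on $\mathrm{Perf}$ or $\mathrm{Coh}$ means support over the origin.

### 3.1. Torsion and local objects

For a $\mathrm{Perf}(\mathbb A^n/\mathbb T)$-module $\mathcal C$, put
$$\Gamma\mathcal C=\mathcal C\otimes\mathrm{Perf}_0(\mathbb A^n/\mathbb T),\qquad\mathcal C[x_i^{-1}]=\mathcal C\otimes\mathrm{Perf}(\{x_i\ne0\}/\mathbb T).$$
Both operations are idempotent. The category $\Gamma\mathcal C$ is the thick subcategory of $\mathcal C$ generated by the objects $\mathcal O_0\otimes c$.

Call $\mathcal C$ *torsion* if $\Gamma\mathcal C=\mathcal C$, and *$x_i$-local* if $\mathcal C\simeq\mathcal C[x_i^{-1}]$. We use the same words for an object of $2\mathrm{Coh}(Y)$, or of a limit of such 2-categories, when they apply to all its values. By (1), the $x_i$-local objects of $2\mathrm{Coh}(Y)$ form $2\mathrm{Coh}(Y\cap\{x_i\neq0\})$.

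**Lemma 3.1.1.** *A module functor $f\colon\mathcal C\to\mathcal D$ is an equivalence if $\Gamma f$ and all $f[x_i^{-1}]$ are equivalences.*

*Proof.* The functor $\mathrm{Ind}(f)$ preserves compact objects, so it has a continuous right adjoint. This adjoint is linear because $\mathrm{QC}(\mathbb A^n/\mathbb T)$ is rigid. The adjunction therefore commutes with local cohomology at the origin and with inverting $x_i$. By hypothesis, these operations make the unit and counit invertible, and they are jointly conservative. ∎

**Proposition 3.1.2.** *Let $\rho\colon2\mathrm{Coh}(Y)\to\lim_j2\mathrm{Coh}(Y_j)$ come from a cone of restriction functors over $\mathbb A^n/\mathbb T$. Suppose $\rho$ is conservative. Suppose also that it is an equivalence on torsion objects, and on $x_i$-local objects for every $i$. Then $\rho$ is an equivalence.*

*Proof.* The functor $\rho$ preserves limits, colimits, tensors and cotensors, since these are computed on values. So it has a left adjoint $\lambda$, which preserves tensors. Both functors commute with $\Gamma$ and with inverting $x_i$. Hence the adjunction restricts to torsion objects and to $x_i$-local objects, where its unit is invertible by hypothesis.

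For any $\mathcal S$, the unit $\mathcal S\to\rho\lambda\mathcal S$ thus becomes invertible after applying $\Gamma$ or inverting any $x_i$. It is invertible by Lemma 3.1.1, applied to each value. A conservative functor with a fully faithful left adjoint is an equivalence. ∎

### 3.2. Torsion objects as modules

Suppose one probe $Z_0$ is contained in all the others and is, as a set, the preimage of the origin. Put
$$\mathcal B(Y)=\mathrm{Fun}_Y(\mathrm{Perf}\,Z_0,\mathrm{Perf}\,Z_0).$$

**Proposition 3.2.1.** *The functor $\mathcal S\mapsto\mathcal S_0$ is an equivalence from the torsion objects of $2\mathrm{Coh}(Y)$ to $\mathcal B(Y)\text{-Mod}$.*

*Proof.* The left adjoint of evaluation sends $\mathcal N$ to the object with values $\mathrm{Coh}(Z_a\times_YZ_0)\otimes_{\mathcal B(Y)}\mathcal N$. It is fully faithful. It lands in torsion objects because $Z_a\times_YZ_0$ lies over the origin. It remains to show that evaluation is conservative on torsion objects.

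Let $\iota\colon Z_0\to Z_a$ be the inclusion. Since $Z_a$ is smooth, $\iota^*\dashv\iota_*$ is an adjunction in $\mathcal P(Y)$. It therefore acts on every $\mathcal S$, compatibly with morphisms.

The pullback of $\mathcal O_0$ to $Z_a$ lies in the thick subcategory generated by $\iota_*\mathrm{Perf}(Z_0)$. If $\mathcal S$ is torsion, the projection formula then shows that $\iota_*\mathcal S_0$ generates $\mathcal S_a$. Moreover,
$$\mathrm{Hom}(\iota_*c,\iota_*c')=\mathrm{Hom}(\iota^*\iota_*c,c')$$
is computed in $\mathcal S_0$. So a morphism of torsion objects that is an equivalence on $\mathcal S_0$ is fully faithful on generators of $\mathcal S_a$, and its image generates. ∎

## 4. Mirror symmetry for toric varieties

Put $V_K=\bigcup_{I\in K}\mathbb A^I$ and $Y_K=V_K/\mathbb T$, with probes $Z_I$ for $I\in K$.

We use the language of the Appendix. "Graded" means $\mathbb T$-equivariant, and $\mathbf{Hom}$ denotes graded Hom. In this section weights are measured by the diagonal cocharacter, so the functions $x_i$ have weight $-1$.

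### 4.1. The monoidal category at the origin

Let $R\ne0$ be a graded quotient of $k[x_1,\dots,x_n]$. Put $Y=\mathrm{Spec}(R)/\mathbb T$, with origin $\iota\colon Z_0=B\mathbb T\to Y$. The monoidal category $\mathcal B(Y)$ acts on the left on $\mathrm{Perf}(Z_0)$, and on the right on
$$\mathcal M(Y)=\mathrm{Fun}_Y(\mathrm{Perf}\,Z_0,\mathrm{Coh}\,Y).$$
By (F2), $\mathcal M(Y)$ is the free $\mathrm{Perf}(Z_0)$-module on $\iota_*$.

**Proposition 4.1.1.** *The monoidal category $\mathcal B(Y)$ is positive (Definition A.2.2), and the weight zero part of $\mathbf{End}(1)$ is $k$. Evaluation is an equivalence*
$$\mathcal M(Y)\otimes_{\mathcal B(Y)}\mathrm{Perf}(Z_0)\xrightarrow{\ \sim\ }\mathrm{Coh}_0(Y).$$

For smooth $Y$ this is an instance of the Morita theory of [BNP2]. We need it for singular $Y$.

*Proof.* Let $\Lambda$ be a graded semifree commutative resolution of $k$ over $R$, with generators of negative weight. Put $C=\Lambda\otimes_R\Lambda$. The objects of $\mathcal B(Y)$ are the graded $C$-modules with finite-dimensional cohomology, viewed as $\Lambda$-bimodules.

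Filtering such a module by weight shows that the unit $k\simeq\Lambda$ and its twists generate $\mathcal B(Y)$. The bar resolution shows that $\mathbf{Hom}_C(k,Q)$ lies in weights $\ge d$ whenever $Q$ does. It also shows that $\mathbf{End}_C(k)$ is $k$ in weight zero. This proves the first claim.

The objects of $\mathcal M(Y)$ are right $\Lambda$-modules, and those of $\mathrm{Perf}(Z_0)$ are left $\Lambda$-modules. Let $\mu$ and $\nu$ be the respective free modules of rank one. Evaluation sends the generator $\mu\boxtimes\nu$ to the generator $k$ of $\mathrm{Coh}_0(Y)$. So it suffices to show that
$$\mathbf{End}(\mu\boxtimes\nu)\to\mathbf{End}_R(k)$$
is an isomorphism.

We compute this map with formula (A2). For a bimodule $b$ we have
$$\mathbf{Hom}(b\nu,\nu)=\mathbf{Hom}_C(b,A),\qquad A=\mathbf{Hom}_R(\Lambda,\Lambda),$$
and the counit $A\nu\to\nu$ is evaluation at $1$.

The sub-bimodules $A_{\le d}$ of weights at most $d$ have finite-dimensional cohomology. By the weight estimate above, $\mathbf{Hom}_C(b,A)=\mathrm{colim}_d\,\mathbf{Hom}_C(b,A_{\le d})$ for $b\in\mathcal B(Y)$. So the $A_{\le d}$ form the ind-object that appears in (A2). Hence
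$$\mathbf{End}(\mu\boxtimes\nu)=\mathbf{Hom}(\mu,\mu A)=A.$$
An element $\beta\in A$ is sent to the $R$-linear map $\lambda\mapsto(\beta\cdot\lambda)(1)=\beta(\lambda)$. The map in question is therefore the identity of $\mathbf{Hom}_R(\Lambda,\Lambda)$. ∎

### 4.2. Descent along closed covers

The next lemma is a case of closed gluing for coherent sheaves [GR]. It is also the algebraic form of a theorem of Panov–Ray–Vogt [PRV]. We include a short proof.

**Lemma 4.2.0.** *Pushforward gives an equivalence $\mathrm{colim}_{I\in K}\mathrm{Coh}_0(Z_I)\simeq\mathrm{Coh}_0(Y_K)$.*

*Proof.* For $R$ as above, put $R^!=\mathbf{End}_R(k)$. This algebra has nonnegative weights and is $k$ in weight zero. Let $R_I$ and $R_K$ be the coordinate rings of $\mathbb A^I$ and $V_K$. Each category in the statement is generated by $k$. By Section A.1, it suffices to show that the map of algebras
$$E:=\mathrm{colim}_IR_I^!\to R_K^!$$
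is an isomorphism.

The evaluation map $\mathbf{Hom}_R(k,Q)\otimes_{R^!}k\to Q$ is an isomorphism for $Q=k$, and hence for $Q$ of finite length. The graded dual $R^\vee$ is a union of modules of finite length, and $\mathbf{Hom}_R(k,R^\vee)=k$. So
$$k\otimes_{R^!}k\simeq R^\vee,$$
naturally in $R$. By Lemma A.1.1, $k\otimes_Ek\simeq\mathrm{colim}_IR_I^\vee$.

The dual of a monomial with support $J$ occurs in $R_I^\vee$ exactly when $J\subset I$. The set of such $I\in K$ has least element $J$ if $J\in K$, and is empty otherwise. So the colimit is $R_K^\vee\simeq k\otimes_{R_K^!}k$, and Lemma A.2.1 applies. ∎

**Theorem 4.2.1.** *Let $V\to Y_K$ be smooth, with probes $V_I=V\times_{Y_K}Z_I$. Then restriction is an equivalence*
$$2\mathrm{Coh}(V)\xrightarrow{\ \sim\ }\lim_{I\in K^{\mathrm{op}}}2\mathrm{Coh}(V_I).$$

*Proof.* By (1), the general case follows from the case $V=Y_K$ by taking $\mathrm{Perf}(V)$-modules. For $V=Y_K$ we use induction on $n$, the case $n=0$ being trivial. The functor is conservative because every probe occurs on the right. We check the other hypotheses of Proposition 3.1.2.

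*Local objects.* If $i\notin I$, the only $x_i$-local object of $2\mathrm{Coh}(Z_I)$ is zero. The diagram of $x_i$-local objects is therefore right Kan extended from the faces containing $i$. If there are none, both sides are zero. Otherwise, identify $\{x_i\ne0\}/\mathbb T$ with $\mathbb A^{n-1}/\mathbb G_m^{n-1}$. The functor on $x_i$-local objects becomes the restriction functor for the link of $i$ in $K$, which is an equivalence by induction.

*Torsion objects.* By Proposition 3.2.1, we must show that
$$\mathcal B(Y_K)\text{-Mod}\simeq\lim_I\mathcal B(Z_I)\text{-Mod}.$$
We apply Proposition A.2.3 with $\mathcal M=\mathcal M(Y_K)$ and $\mathcal N=\mathrm{Perf}(Z_0)$. Positivity and condition (i) follow from Proposition 4.1.1.

The functor $\mathcal M(Z_I)\to\mathcal M(Y_K)$ is an equivalence of $\mathcal B(Z_I)$-modules, since both are free over $\mathrm{Perf}(Z_0)$ on $\iota_*$. It is compatible with evaluation. Proposition 4.1.1 therefore identifies condition (ii) with Lemma 4.2.0. ∎

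### 4.3. Mirror symmetry

**Theorem 4.3.1.** *For every simplicial complex $K$ and every subtorus $H\subset(\mathbb C^\times)^n$ with quotient $F$,*
$$2\mathrm{Perv}(U_K/H)\simeq2\mathrm{Coh}(V_K/\check F),$$
*where the probes are the $\mathbb A^I/\check F$ for $I\in K$.*

*Proof.* By (1) and (2), $2\mathrm{Perv}(U_I/H)\simeq2\mathrm{Coh}(\mathbb A^I/\check F)$ as diagrams in $I$. Apply Theorem 4.2.1 to $V=V_K/\check F$. ∎

For a smooth toric variety we have $V_K=V_\Sigma$, so this proves Theorem 1.1.1.

**Example 4.3.2.** The mirror of $\mathbb P^d$ is
$$\{x_0\cdots x_d=0\}/\{t_0\cdots t_d=1\}.$$
The special fiber of a semistable degeneration with $d+1$ components maps smoothly to this stack. So the categories of perfect complexes on its closed strata form a schober on $\mathbb P^d$. The theorem says conversely that every schober on $\mathbb P^d$ is a noncommutative special fiber of this kind.

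For $d=1$, a schober is a pair of spherical functors $\Phi_0\to\Psi\leftarrow\Phi_1$ with mutually inverse normalized twists. This is the categorical form of the gluing proposed by Doran–Harder–Thompson [DHT].

## 5. The basic affine space of $SL_2$

### 5.1. The two sides

Identify $SL_2/N$ with $\mathbb C^2\setminus0$ by taking the first column $(u,v)$ of a matrix. The closed Bruhat stratum is $\{v=0\}$. The space is covered by the chart $\{u\ne0\}$ and the open stratum $\{v\ne0\}$.

**Definition 5.1.1.**
$$2\mathrm{Perv}(SL_2/N)=2\mathrm{Perv}(\mathbb C_v\times\mathbb C^\times_u)\times_{2\mathrm{Loc}(\mathbb C_v^\times\times\mathbb C_u^\times)}2\mathrm{Loc}(\mathbb C_v^\times\times\mathbb C_u).$$

An object is a spherical adjunction with an automorphism, together with a trivialization of that automorphism on the pair $(\Psi,T_\Psi)$.

On the B-side, let $\mathbb T=\mathbb G_m^2$ have coordinates $(s,q)$, corresponding to the loops in $v$ and $u$ respectively. Put
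$$Y=\mathbb A^1_x/\mathbb T,\qquad D=B\mathbb T,\qquad P=B\{q=1\},$$
where $\mathbb T$ scales $x$ by $s$. By (2),
$$2\mathrm{Perv}(SL_2/N)\simeq2\mathrm{Coh}(Y)\times_{2\mathrm{Perf}(D)}2\mathrm{Perf}(P).\tag{3}$$

Let the Borel subgroup $\mathbb G_a\rtimes\mathbb T\subset GL_2$ act on $\mathbb A^2$ by $(x,y)\mapsto(sx,\ qy+tx)$. Put
$$Y'=(\mathbb A^2\setminus0)/(\mathbb G_a\rtimes\mathbb T),\qquad D'=\{x=0\}\subset Y'.$$
Dividing by the scalars shows that $Y'\simeq\check B\backslash PGL_2/\check B$. Its probes are $Y'$ and $D'$.

The projection $Y'\to Y$ is smooth. It is an isomorphism over $x\ne0$, where $\mathbb G_a$ acts simply transitively on the coordinate $y$. Over $x=0$ it factors as $D'\to P\to D$. Restriction therefore gives a functor
$$\rho\colon2\mathrm{Coh}(Y')\to2\mathrm{Coh}(Y)\times_{2\mathrm{Perf}(D)}2\mathrm{Perf}(P).$$

**Theorem 5.1.2.** *The functor $\rho$ is an equivalence. Hence there is a $\mathrm{Perf}(B\mathbb T)$-linear equivalence*
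$$2\mathrm{Perv}(SL_2/N)\simeq2\mathrm{Coh}(\check B\backslash PGL_2/\check B).$$

### 5.2. An affine blowup as a pushout

Consider the smooth cover $W=\{y=1\}/\{q=1\}\simeq\mathbb A^1/\mathbb G_m$ of $Y'$, with origin $W_0=B\mathbb G_m$. A group element carries $(x,1)$ into $\{y=1\}$ exactly when $q+tx=1$. So
$$W\times_YW=\mathrm{Spec}\,k[x,q^{\pm1}]/\mathbb G_m,\qquad W\times_{Y'}W=\mathrm{Spec}\,k[x,t,(1-tx)^{-1}]/\mathbb G_m.$$
The second maps to the first by $q=1-tx$, and is the affine blowup of the point $(x,q)=(0,1)$. Over $x=0$, this map factors through $W_0\times_PW_0=W_0$, embedded at $q=1$.

Base change gives a commutative square
$$\begin{array}{ccc}\mathrm{Perf}(W_0\times_DW_0)&\longrightarrow&\mathrm{Perf}_0(W\times_YW)\\ \downarrow&&\downarrow\\ \mathrm{Perf}(W_0\times_PW_0)&\longrightarrow&\mathrm{Perf}_0(W\times_{Y'}W).\end{array}\tag{4}$$
The vertical arrows are pullbacks and the top arrow is pushforward. The bottom arrow is pullback to $W_0\times_{D'}W_0$ followed by pushforward.

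**Lemma 5.2.1.** *The square (4) is a pushout in $\mathrm{St}$.*

*Proof.* We pass to ind-completions and show that the square of right adjoints is a pullback. Let $\mathcal T$ be the category of graded $x$-power torsion $k[x]$-modules, and let $i\colon W_0\to W$ be the origin. For an endofunctor $G$ of $\mathcal T$, let $\mathcal T_G$ be the category of pairs $(M,\ M\to GM)$.

The assignment $G\mapsto\mathcal T_G$ preserves pullbacks. Indeed, the structures on $M$ form the space $\mathrm{Map}(M,GM)$, and the mapping spaces are equalizers of $\mathrm{Map}(M,M')\rightrightarrows\mathrm{Map}(M,GM')$.

An object of the pullback of right adjoints consists of $M\in\mathcal T$, an automorphism $q$ of $M$, and a nullhomotopy of $1-q$ on $i^!M$. Invertibility of $q$ is automatic, because $i^!$ is conservative on $\mathcal T$. Also, $i^!$ differs from $i^*$ only by a twist and a shift. So this pullback is
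$$\mathcal T_{\mathrm{id}}\times_{\mathcal T_{i_*i^*}}\mathcal T_0.$$

Let $G$ be tensoring with the ideal $(x)$. The fiber sequence $G\to\mathrm{id}\to i_*i^*$ identifies the pullback with $\mathcal T_G$. This is the category of graded $x$-power torsion $k[x,t]$-modules, with $1-q=tx$. On such modules $1-tx$ is invertible. So $\mathcal T_G$ is the ind-completion of the lower right corner of (4).

It remains to see that this equivalence is the functor induced by (4). Both send $(M,t)$ to $(M,\ q=1-tx)$, together with a natural nullhomotopy of $tx$ on $i^!M$. The functor $(M,t)\mapsto i^!M$ is corepresented by $k[t]$, and $\mathrm{Ext}^{<0}_{k[x,t]}(k[t],k[t])=0$. So any two such nullhomotopies agree. ∎

*Proof of Theorem 5.1.2.* We apply Proposition 3.1.2 with $x_1=x$ and $x_2=0$. The functor $\rho$ is conservative. It is an equivalence on $x$-local objects because $Y'\setminus D'\simeq Y\setminus D$, and there are no nonzero $x_2$-local objects.

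By Proposition 3.2.1, it remains to show that the square of monoidal categories
$$\begin{array}{ccc}\mathrm{Perf}(D)&\longrightarrow&\mathcal B(Y)\\ \downarrow&&\downarrow\\ \mathrm{Perf}(P)&\longrightarrow&\mathcal B(Y')\end{array}\tag{5}$$
gives a pullback of 2-categories of modules. We use Proposition A.2.3, measuring weights by the cocharacter $s\mapsto(s,1)$.

*Positivity and condition (i).* The categories $\mathrm{Perf}(D)$, $\mathrm{Perf}(P)$ and $\mathcal B(Y)$ are generated by their units. The corresponding algebras $\mathbf{End}(1)$ are $k$, $k[y^{\pm1}]$ and $k[\beta]$. Here $y$ has weight $0$, and $\beta$ has weight $1$ and degree $2$.

By (1), $\mathcal B(Y')\simeq\mathcal B(Y)\otimes_Y\mathrm{Perf}(Y')$. As a category with a marked object, this is $\mathcal B(Y)\otimes_D\mathrm{Perf}(D')$. The category $\mathrm{Perf}(D')$ of representations of $\mathbb G_a\rtimes\mathbb G_m$ is generated by characters. So $\mathcal B(Y')$ is generated by its unit, and
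$$\mathbf{End}(1)\simeq k[\beta]\otimes k[y^{\pm1}]\otimes C^*(\mathbb G_a,k).$$
The higher cohomology of $\mathbb G_a$ is spanned by the class $t\in H^1$, which has weight $1$. Thus all four categories are positive. Their weight zero parts $k,\ k,\ k[y^{\pm1}],\ k[y^{\pm1}]$ form a pushout.

*Condition (ii).* Consider the $\mathcal B(Y')$-modules
$$\mathcal M=\mathcal M(Y)\otimes_Y\mathrm{Perf}(W),\qquad\mathcal N=\mathrm{Perf}(D)\otimes_Y\mathrm{Perf}(W).$$
As $\mathrm{Perf}(D')$-modules, both are $\mathrm{Perf}(W_0)$. Each is generated by the structure sheaf, whose graded endomorphism algebra $k[y^{\pm1}]$ has weight zero.

Let $\mathcal E$ be $\mathrm{Perf}(D)$ or $\mathcal B(Y)$, and let $Q$ be $Y$ or $Y'$. Then, naturally in both,
$$\mathcal M\otimes_{\mathcal E\otimes_Y\mathrm{Perf}(Q)}\mathcal N\simeq\big(\mathcal M(Y)\otimes_{\mathcal E}\mathrm{Perf}(D)\big)\otimes_Y\mathrm{Perf}(W\times_QW).$$
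By Proposition 4.1.1, the change of $\mathcal E$ acts on the first factor as the pushforward $\mathrm{Perf}(D)\to\mathrm{Perf}_0(Y)$. The change of $Q$ acts on the second factor as pullback.

By (F1), the factorization $\mathrm{Perf}(D)\to\mathrm{Perf}(P)\to\mathrm{Perf}(D')$ gives the pullbacks along
$$W_0\times_{D'}W_0\to W_0\times_PW_0\to W_0\times_DW_0.$$
So $\mathcal M\otimes_{(-)}\mathcal N$ carries (5) to (4), which is a pushout by Lemma 5.2.1. ∎

### 5.3. Schobers on $\mathbb P^1$

Let $2\mathrm{Perv}(\mathbb P^1,0)=\mathrm{Sph}\times_{2\mathrm{Loc}(\mathbb C^\times)}\mathrm{St}$. Its objects are spherical adjunctions with an isomorphism $T_\Psi\simeq[2]$.

**Corollary 5.3.1.** $2\mathrm{Perv}(\mathbb P^1,0)\simeq2\mathrm{Coh}(\mathbb P^1/\mathbb G_a)$.

*Proof.* Take $\mathrm{Perf}(B\check F)$-modules in Theorem 5.1.2, for $\check F=\{sq=1\}$. The stacks $Y$, $D$, $P$ become $\mathbb A^1/\mathbb G_m$, $B\mathbb G_m$ and a point. The stack $Y'$ becomes the quotient of $\mathbb A^2\setminus0=SL_2/\mathbb G_a$ by a Borel subgroup of $SL_2$, which is $\mathbb P^1/\mathbb G_a$. ∎

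For such a schober $\mathcal S$, put $HH^*(\mathcal S)=H^*\mathrm{End}(\mathrm{id}_{\mathcal S})$. By the corollary, $\mathrm{Perf}(B\mathbb G_a)$ acts on $\mathcal S$. The generator of $H^1(\mathbb G_a,k)$ therefore gives a class $\epsilon(\mathcal S)\in HH^1(\mathcal S)$.

**Proposition 5.3.2.** *If $\mathcal S$ lifts to $2\mathrm{Coh}(\mathbb P^1)$, then $\epsilon(\mathcal S)=0$. The converse holds when $HH^{<0}(\mathcal S)=0$.*

*Proof.* By (1), a lift is a $\mathrm{Perf}(B\mathbb G_a)$-linear monoidal functor $\mathrm{Perf}(k)\to\mathrm{End}(\mathcal S)$. This gives the first claim.

Let $E$ be the $\mathbb E_2$-algebra in $\mathrm{QC}(B\mathbb G_a)$ of internal endomorphisms of $\mathrm{id}_{\mathcal S}$, so that $HH^*(\mathcal S)=H^*(\mathbb G_a,E)$. By the adjunction of Section A.1, with $\mathbb G_a$ in place of $\mathbb T$, a lift is an equivariant $\mathbb E_2$-map $k[t]=\mathcal O(\mathbb G_a)\to E$.

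The underlying complex of $E$ is $R\Gamma(\mathbb G_a,E\otimes k[t])$. This is a filtered colimit of iterated extensions of $R\Gamma(\mathbb G_a,E)$. So if $HH^{<0}(\mathcal S)=0$, then $E$ has no negative cohomology, and a lift is an equivariant ring map $k[t]\to H^0E$.

Such a map exists exactly when the cocycle $a\mapsto a\cdot1$ vanishes in $H^1(\mathbb G_a,H^0E)$. This group injects into $HH^1(\mathcal S)$, and the cocycle maps to $\epsilon(\mathcal S)$. ∎

**Example 5.3.3.** Let $C$ be a smooth projective curve with a point $p$ and a nonzero tangent vector at $p$. Then $\mathrm{Perf}(C)\to\mathrm{Perf}(p)$ is a schober on $\mathbb P^1$. The map $C\to\mathbb P^1/\mathbb G_a$ is given by the torsor of local functions with a simple pole at $p$ and the prescribed principal part. This torsor is nontrivial when $C$ has positive genus, and then the schober does not lift.

## 6. Schubert varieties

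### 6.1. A-side: Coxeter Schubert varieties

Let $\mathsf G$ be a split simply connected semisimple group of rank $r$ in characteristic zero, with subgroups $\mathsf B=\mathsf T\mathsf N$ and $\mathsf B^-=\mathsf T\mathsf N^-$. Later it will be either $G$ or the simply connected cover of $\check G$.

Number the simple roots and let $\varphi_i\colon SL_2\to\mathsf G$ be the root homomorphisms. Put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $c=s_1\cdots s_r$. For $J\subset[r]$, let $s_J$ be the ordered product of the $s_j$ with $j\in J$. Put $S=\overline{\mathsf Bc\mathsf B}/\mathsf N$.

The next lemma is the familiar description of $S/\mathsf T$ as a Bott tower.

**Lemma 6.1.1.** *The map $(g_i)\mapsto\varphi_1(g_1)\cdots\varphi_r(g_r)\mathsf N$ induces an isomorphism $(\mathbb A^2\setminus0)^r\simeq S$ that matches the Bruhat strata. Let $\mathbf u_i,\mathbf v_i$ be the cocharacters scaling the coordinates $u_i,v_i$. Then left and right multiplication by $\alpha_i^\vee$ are the cocharacters*
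$$L_i=\mathbf u_i-\mathbf v_i-\sum_{j<i}a_{ij}\mathbf v_j,\qquad R_i=\mathbf u_i+\mathbf v_i+\sum_{j>i}a_{ij}\mathbf v_j.\tag{6}$$

*Proof.* The root subgroup of $\alpha_i$ lies in the unipotent radical of the standard parabolic with simple roots $\alpha_{i+1},\dots,\alpha_r$. So it can be moved to the right into $\mathsf N$, and the map is well defined.

For (6), move $\alpha_i^\vee(z)$ to the $i$-th factor. Conjugation by $\alpha_i^\vee(z)$ multiplies the lower left entry of $g_j$ by $z^{-a_{ij}}$.

By (6) and the Bruhat decomposition, the stratum $\{v_j\ne0\iff j\in J\}$ is $\mathbb A^J\times\mathsf T$ and maps isomorphically onto $\mathsf Bs_J\mathsf B/\mathsf N$. So the map is bijective and birational. It is an isomorphism because Schubert varieties are normal. ∎

Every Boolean element is $w=s_1\cdots s_p$ for some numbering of the simple roots. By the lemma,
$$\overline{BwB}/N\simeq(SL_2/N)^p\times(\mathbb C^\times)^{r-p}.$$
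We define $2\mathrm{Perv}(\overline{BwB}/N)$ as the limit over the product of the covers in Definition 5.1.1. The torus $T\times T$ acts through the coordinate torus by (6). Monodromy therefore makes this 2-category linear over $\mathrm{Perf}(B\check T\times B\check T)$.

### 6.2. B-side: an open substack of the Hecke stack

Put $\mathsf G_c=\bigcup_{v\le c}\mathsf B^-v\mathsf B$. Let $\mathbb G_a^r$ act on $S$ by $v_i\mapsto v_i+t_iu_i$.

**Proposition 6.2.1.** *The inclusion of $S$ in $\mathsf G/\mathsf N$ induces a $\mathsf T\times\mathsf T$-equivariant isomorphism $S/\mathbb G_a^r\simeq\mathsf N^-\backslash\mathsf G_c/\mathsf N$.*

*Proof.* The variety $S$ is smooth and $\mathsf B$-stable, so the action map $\mathsf N^-\times S\to\mathsf G/\mathsf N$ is smooth. Its relative dimension is $r$. Its image is $\mathsf G_c/\mathsf N$, since $\mathsf B^-v\mathsf B$ meets $\overline{\mathsf Bc\mathsf B}$ exactly when $v\le c$. Hence $\mathsf N^-\backslash\mathsf G_c/\mathsf N$ is the quotient of $S$ by the smooth groupoid
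$$\mathcal G=\{(\gamma,z)\in\mathsf N^-\times S:\gamma z\in S\},$$
which has relative dimension $r$.

Let $S^\circ$ be the intersection of $S$ with the big cell $\mathsf N^-\times\mathsf T$, on which $\mathsf N^-$ acts freely. Then
$$\mathcal G|_{S^\circ}=S^\circ\times_{\mathsf T}S^\circ\simeq(S^\circ/\mathsf T)^2\times\mathsf T$$
is irreducible. It is dense in $\mathcal G$ because smooth maps are open. So $\mathcal G$ is irreducible.

We now construct a map $\theta\colon\mathbb G_a^r\times S\to\mathcal G$. Let $\mathsf L_i$ be the Levi subgroup with simple roots $\alpha_1,\dots,\alpha_i$. Let $\mathsf V_i\subset\mathsf N^-$ be the product of the negative root subgroups of $\mathsf L_i$ that are not in $\mathsf L_{i-1}$. Then $\mathsf L_{i-1}$ normalizes $\mathsf V_i$, and multiplication identifies $\mathsf V_1\times\dots\times\mathsf V_r$ with $\mathsf N^-$. Put
$$h_i=\varphi_1(g_1)\cdots\varphi_i(g_i),\qquad y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad\gamma_i=h_{i-1}\,y_i(t_i)\,h_{i-1}^{-1}\in\mathsf V_i.$$

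The group $\mathsf N\cap\mathsf L_{i-1}$ commutes with $y_i$, because $\alpha-\alpha_i$ is not a root for any positive root $\alpha$ of $\mathsf L_{i-1}$. So $\gamma_i$ depends only on $t_i$ and the point $z=h_r\mathsf N\in S$. Moreover,
$$\gamma_1\cdots\gamma_r\,h_r=y_1(t_1)\varphi_1(g_1)\cdots y_r(t_r)\varphi_r(g_r).$$
Thus $\theta(t,z)=(\gamma_1\cdots\gamma_r,\ z)$ defines a map to $\mathcal G$ that respects source and target.

Each map $t_i\mapsto\gamma_i$ is a closed embedding over $S$, so $\theta$ is a closed embedding. Its source and target are smooth and irreducible of the same dimension, so it is an isomorphism.

Compatibility with composition and with the torus action can be checked over the dense open set $S^\circ$. There it is automatic, since an arrow is determined by its source and target. ∎

### 6.3. Langlands duality

**Theorem 6.3.1.** *For Boolean $w$ there is a $\mathrm{Perf}(B\check T\times B\check T)$-linear equivalence*
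$$2\mathrm{Perv}(\overline{BwB}/N)\simeq2\mathrm{Coh}(\check B^-\backslash\check G_w/\check B).$$

*Proof.* Write $w=s_1\cdots s_p$, and let $(a_{ij})$ be the Cartan matrix of $G$. Take $\mathsf G$ to be the simply connected cover of $\check G$, with center $\mathsf Z$ and fundamental weights $\varpi_i$. Its Cartan matrix is the transpose of $(a_{ij})$, and its simple roots are
$$\alpha_i^\vee=\sum_ja_{ij}\varpi_j.$$

Let $(a,b)\in\mathsf T\times\mathsf T$ act by $g\mapsto a^{-1}gb$. By (6) for the transposed matrix, it scales $u_i$ and $v_i$ by the respective characters
$$\sigma_i=(-\varpi_i,\ \varpi_i),\qquad\tau_i=\Big(\varpi_i+\sum_{j>i}a_{ij}\varpi_j,\ \ \varpi_i+\sum_{j<i}a_{ij}\varpi_j\Big).$$
It follows that
$$\tau_i-\sigma_i-\sum_{j<i}a_{ij}\sigma_j=(\alpha_i^\vee,0),\qquad\tau_i+\sigma_i+\sum_{j>i}a_{ij}\sigma_j=(0,\alpha_i^\vee).\tag{7}$$
In particular, the $\sigma_i,\tau_i$ form a basis of the lattice of pairs of weights whose sum is in the root lattice. This is the character lattice of $(\mathsf T\times\mathsf T)/\mathsf Z$, with $\mathsf Z$ embedded diagonally. So that torus is the coordinate torus of $S$.

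The stack $\check B^-\backslash\check G/\check B$ is the quotient of $\mathsf N^-\backslash\mathsf G/\mathsf N$ by $(\mathsf T\times\mathsf T)/\mathsf Z$. Proposition 6.2.1 therefore gives
$$\check B^-\backslash\check G_c/\check B\simeq(Y')^r.$$
In the $i$-th factor, $(x,y)=(u_i,v_i)$ and $(s,q)=(\sigma_i,\tau_i)$. The point $s_J$ has $u_j=0$ exactly for $j\in J$. So the open substack for $w$ is given by $u_j\neq0$ for $j>p$, and equals $(Y')^p\times(B\mathbb G_m)^{r-p}$.

Tensoring with a 2-category of modules commutes with limits. Applying Theorem 5.1.2 to one factor at a time, and using (F3), gives the equivalence.

This equivalence sends monodromy along $\mathbf v_i$ and $\mathbf u_i$ to tensoring by $\sigma_i$ and $\tau_i$. For $i>p$, both $\mathbf v_i$ and $\sigma_i$ act trivially. Comparing (6) with (7), it sends $L_i$ to $(\alpha_i^\vee,0)$ and $R_i$ to $(0,\alpha_i^\vee)$. So the two linear structures are pulled back along the same homomorphism of tori. ∎

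**Remark 6.3.2.** Trivializing the right monodromy gives an equivalence for the Schubert variety itself:
$$2\mathrm{Perv}(\overline{BwB}/B)\simeq2\mathrm{Coh}(\check B^-\backslash\check G_w/\check N).$$
Trivializing both monodromies identifies $T$-equivariant schobers on it with $2\mathrm{Coh}(\check N^-\backslash\check G_w/\check N)$.

## Appendix A. Colimits of graded monoidal categories

Fix a torus $\mathbb T$. A *graded* complex is an object of $\mathrm{QC}(B\mathbb T)$. All categories here are $\mathrm{Perf}(B\mathbb T)$-linear, and $\mathbf{Hom}$ denotes the graded Hom complex. An object *generates* a category if its twists by characters generate it as a thick subcategory.

### A.1. Algebras and categories

We recall the following from [HA, §4.8.5]. Sending a graded algebra $E$ to its category of perfect modules, marked by $E$, is a fully faithful symmetric monoidal functor. Its right adjoint is $\mathbf{End}$ of the marked object, and its image consists of the categories generated by their marked object.

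Passing to algebra objects, graded $\mathbb E_2$-algebras are the same as monoidal categories generated by their unit. This embedding preserves colimits.

Let $\mathcal B$ be such a monoidal category, with $E=\mathbf{End}(1)$. Let $\mathcal M$ and $\mathcal N$ be right and left $\mathcal B$-modules generated by $\mu$ and $\nu$. The functor above preserves bar constructions. So $\mu\boxtimes\nu$ generates $\mathcal M\otimes_{\mathcal B}\mathcal N$, and
$$\mathbf{End}(\mu\boxtimes\nu)\simeq\mathbf{End}(\mu)\otimes_E\mathbf{End}(\nu).\tag{A1}$$

The $E$-module $\mathbf{End}(\nu)$ corresponds to the object $A\in\mathrm{Ind}\,\mathcal B$ with $\mathbf{Hom}(b,A)=\mathbf{Hom}(b\nu,\nu)$. So (A1) can also be written as
$$\mathbf{End}(\mu\boxtimes\nu)\simeq\mathbf{Hom}(\mu,\mu A).\tag{A2}$$
Here a map $\mu\to\mu A$ corresponds to the composite $\mu\boxtimes\nu\to\mu A\boxtimes\nu\simeq\mu\boxtimes A\nu\to\mu\boxtimes\nu$.

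**Lemma A.1.1.** *Let $E=\mathrm{colim}\,E_j$ be a colimit of associative algebras in a presentably symmetric monoidal category, indexed by a poset with a least element. Then $E\text{-Mod}\simeq\lim E_j\text{-Mod}$. For right and left $E$-modules $M$ and $M'$,*
$$M\otimes_EM'\simeq\mathrm{colim}\,M\otimes_{E_j}M'.$$

*Proof.* Forming module categories preserves weakly contractible colimits [HA, Corollary 4.8.5.13]. Passing to right adjoints gives the first claim. The second follows from it, because $\mathrm{Map}(M\otimes_EM',Q)=\mathrm{Map}_E(M',\underline{\mathrm{Hom}}(M,Q))$. ∎

### A.2. Recognizing a colimit

Fix a cocharacter of $\mathbb T$. It assigns an integer *weight* to each character. A graded algebra $E$ with nonnegative weights splits as $E^0\oplus E^+$, its parts of weight zero and of positive weight.

We call $E^0$ a *graded field* if it is $k$, or $k[y^{\pm1}]$ with $y$ of degree zero and nontrivial character. Graded modules over a graded field are free, so a tensor product of nonzero modules is nonzero.

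**Lemma A.2.1.** *Let $f\colon E_1\to E_2$ be a map of graded algebras with nonnegative weights that is an isomorphism of graded fields in weight zero. Let $M$ and $M'$ be nonzero right and left $E_2$-modules of weight zero. If $M\otimes_{E_1}M'\to M\otimes_{E_2}M'$ is an isomorphism, then so is $f$.*

*Proof.* The bar construction over $E^0$ gives a natural filtration of $M\otimes_EM'$ with quotients
$$M\otimes_{E^0}(E^+)^{\otimes_{E^0}p}\otimes_{E^0}M'[p],\qquad p\ge0.$$
In weight $d$, only the terms with $p\le d$ contribute.

Suppose $d>0$ is the least weight in which $f$ is not an isomorphism, and let $Q\ne0$ be its cone in that weight. In weight $d$, the terms with $p\ne1$ involve only smaller weights of the algebras, so $f$ induces isomorphisms on them. The cone of the map of tensor products in weight $d$ is therefore $M\otimes_{E^0}Q\otimes_{E^0}M'[1]$. This is nonzero, a contradiction. ∎

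**Definition A.2.2.** A monoidal category is *positive* if it is generated by its unit and $\mathbf{End}(1)$ has nonnegative weights.

**Proposition A.2.3.** *Let $\mathcal B_j\to\mathcal B$ be a cocone of positive monoidal categories, indexed by a poset with a least element. Let $E_j\to E$ be the corresponding $\mathbb E_2$-algebras. Assume the following.*

*(i) $E^0$ is a graded field, and is the colimit of the $\mathbb E_2$-algebras $E_j^0$.*

*(ii) There are right and left $\mathcal B$-modules $\mathcal M$ and $\mathcal N$, each generated by a nonzero object whose graded endomorphisms have weight zero, such that*
$$\mathrm{colim}\,\mathcal M\otimes_{\mathcal B_j}\mathcal N\xrightarrow{\ \sim\ }\mathcal M\otimes_{\mathcal B}\mathcal N.$$

*Then $\mathcal B\simeq\mathrm{colim}\,\mathcal B_j$ and $\mathcal B\text{-Mod}\simeq\lim\mathcal B_j\text{-Mod}$.*

*Proof.* The colimit $\widetilde{\mathcal B}$ of the $\mathcal B_j$ corresponds to the colimit $\widetilde E$ of the $E_j$. Complexes with nonnegative weights are closed under colimits and tensor products, and taking their weight zero part preserves both. So $\widetilde E$ has nonnegative weights, and $\widetilde E^0\simeq E^0$ by (i).

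By (ii) and Lemma A.1.1, $\mathcal M\otimes_{\widetilde{\mathcal B}}\mathcal N\simeq\mathcal M\otimes_{\mathcal B}\mathcal N$. By (A1) and Lemma A.2.1, $\widetilde E\simeq E$. The last claim is Lemma A.1.1. ∎
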